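\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newcommand{\ah}{\overline{\alpha}}
\newcommand{\al}{\underline{\alpha}}
\newcommand{\Fh}{\overline{F}}
\newcommand{\Fl}{\underline{F}}

\title{Informative Imitation on Arbitrary Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anti\'c and Pei (2026) show that if each agent sees the last $m\geq 2$ actions, herds become more informative when uninformed agents join them more often. We remove the restriction on who observes whom. On every network, deterministic or with independently drawn samples, more imitation weakly raises the informativeness of the least informative herd. On homogeneous networks, which include every fixed pattern of two or more lags, raising a common imitation probability makes all herds strictly more informative. Every network has a largest profile of voluntary imitation, which Pareto dominates the others. Counterexamples show that the general result extends neither to each individual herd, nor to the Blackwell order, nor to agents who are initially unaware of the risky action.

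\medskip
\noindent\textbf{Keywords:} social learning, networks, imitation, strategic complementarity.

\noindent\textbf{JEL Codes:} C72, D83, D85.
\end{abstract}

\section{Introduction}

A farmer who considers a new seed looks at a few neighbors, and an investor asks a few friends. The people they consult are seldom the ones who decided most recently. Some decided long ago, and some copied each other or a common source. When all of them made the same choice, the observer has to judge how much of this agreement is mere copying.

Anti\'c and Pei (2026), henceforth AP, find that copying can make agreement \emph{more} informative. In their model some agents know whether a risky action is profitable, and everyone sees how many of his $m$ immediate predecessors took it. The first part of their Theorem 1 states that, for $m\geq2$, the steady-state likelihood ratio of a herd is strictly increasing in the probability that uninformed agents join it. Their proof uses a closed form for the steady state, which is available because each agent sees a block of consecutive predecessors. This paper asks whether the conclusion depends on that pattern of observation.

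We keep AP's types and payoffs and let each agent observe an arbitrary finite sample of earlier agents. Samples may be random, may differ in size, and may reach arbitrarily far back. Our main result is that on every such network, the least informative herd becomes weakly more informative when any group of agents imitates more. The increase is strict when a common imitation probability rises and sample sizes are bounded and at least two. If the network is homogeneous, all herds are equally informative, so all of them improve. This covers every fixed set of lags, cohorts that observe the preceding cohort, and uniform sampling from recent predecessors. AP's result is the case of lags $\{1,\ldots,m\}$.

The reason is that a herd created by additional imitation can be traced back to a new imitator. It therefore comes with an earlier herd, the one that this imitator saw, and with some further adoptions. Further adoptions can be bad news, because they may expose other adoptions as copies. We show that they never pull the likelihood ratio below that of the weakest herd that anyone imitates. This argument needs no formula for the steady state.

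Two consequences follow. First, AP's description of equilibria carries over to symmetric cutoff equilibria on homogeneous networks with bounded lags, and among these networks theirs has the smallest range of multiplicity. Second, on any network there is a largest profile in which everyone who imitates is willing to do so, and all agents weakly prefer it to every other such profile.

We also show that three natural strengthenings are false. Without homogeneity, a particular agent's herd can lose informativeness even if all samples have size two. The observed number of adoptions improves in the Blackwell order on AP's network, which strengthens their result, but not on all homogeneous networks. Finally, the second part of AP's Theorem 1, on agents who are initially unaware of the risky action, fails on cohort networks.

Our model belongs to the literature that begins with Banerjee (1992) and Bikhchandani, Hirshleifer, and Welch (1992). Its type structure comes from Banerjee (1993) and AP, and its independently drawn samples come from Acemoglu, Dahleh, Lobel, and Ozdaglar (2011), who study asymptotic learning. Kabos and Meyer (2021) and L\'evy, P\k{e}ski, and Vieille (2024) study steady states under particular sampling rules. Work on networks has stressed the cost of shared sources. Eyster and Rabin (2014) show that shared sources limit rational imitation and can call for anti-imitation, and Dasaratha and He (2019) measure the resulting loss of information in networks of generations. Noguchi, Sato, Shimizu, and Sugano (2026) show that the ranking of networks depends on the information structure. We hold the network fixed and vary the amount of imitation.

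Two ingredients of our proof are borrowed. Tracing an action back to its sources is the standard percolation representation of Stavskaya-type automata; see Hartarsky and Szab\'o (2021) for references, and van den Berg, H\"aggstr\"om, and Kahn (2006) for related conditional correlation inequalities. Carrying the sign of a weighted difference between high-state and low-state probabilities through a recursion is the method of AP's Appendix G, where it serves a different purpose.

\section{Baseline Model}\label{sec:model}

Agent $t\in\mathbb Z$ moves at date $t$ and either adopts a risky action ($a_t=1$) or does not ($a_t=0$). His payoff is $(\theta-c_t)a_t$. The state $\theta\in\{\underline\theta,\overline\theta\}$ is constant and is high with prior probability $\pi_0\in(0,1)$. The cost $c_t$ is $c^*$ with probability $\gamma\in(0,1)$ and $\underline c$ otherwise, and the agent learns $\theta$ with probability $p\in(0,1)$. All these draws are independent, and each agent knows his own cost. As in AP, $\underline c<\underline\theta$ and $\pi_0\overline\theta+(1-\pi_0)\underline\theta<c^*<\overline\theta$. Until Section \ref{sec:conclusion}, everyone is aware of both actions.

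Low-cost agents always adopt, and informed high-cost agents adopt exactly in the high state. An uninformed high-cost agent is willing to adopt if and only if the likelihood ratio of his observation is at least
\[
R_*:=\frac{(1-\pi_0)(c^*-\underline\theta)}{\pi_0(\overline\theta-c^*)}>1 .
\]
We write
\[
\al:=1-\gamma,\qquad \ah:=1-\gamma+p\gamma,\qquad \delta:=(1-p)\gamma,\qquad r:=\ah/\al .
\]
Thus $\alpha_\theta$ is the probability that an agent adopts regardless of what others did, and $\delta$ is the probability that he is uninformed and has a high cost. Upper and lower bars on probabilities refer to the high and low states.

\paragraph{Networks.} A \emph{network} gives each agent $t$ a distribution $\nu_t$ over nonempty finite sets of earlier agents. His \emph{sample} $N_t$ is drawn from $\nu_t$, independently of everything else. He knows $t$ and $N_t$ and observes how many members of $N_t$ adopted. He sees a \emph{herd} if all of them did. A sample $N$ is \emph{possible} if $\nu_t(N)>0$ for some $t$. The network has \emph{bounded lags} if there is a $K$ such that $N_t\subseteq\{t-K,\ldots,t-1\}$ almost surely for all $t$.

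\paragraph{Imitation.} A \emph{profile} $x$ assigns a number $x_t(N)\in[0,1]$ to each pair with $\nu_t(N)>0$. An uninformed high-cost agent $t$ with sample $N$ adopts with probability $x_t(N)$ at a herd and does not adopt otherwise. Profiles are ordered pointwise. A sample $N$ is \emph{imitated} under $x$ if $x_t(N)>0$ for some $t$. A profile is \emph{common} if it is constant, and we then identify it with its value.

Given $\theta$ and $x$, agents independently receive one of the following \emph{roles}. Agent $t$ is an \emph{originator}, who adopts, with probability $\alpha_\theta$. He is a \emph{follower of $N$}, who adopts if and only if all of $N$ did, with probability
\[
b^x_t(N):=\delta\,\nu_t(N)\,x_t(N).
\]
Otherwise he is an \emph{abstainer}, who does not adopt. The probabilities $b^x_t(N)$ do not depend on the state.

The set \emph{reached} from a finite set $A$ is the smallest set that contains $A$ and contains $N$ whenever it contains a follower of $N$. In the \emph{steady state}, $a_t=1$ if and only if the set reached from $\{t\}$ is finite and has no abstainer.\footnote{With bounded lags this is almost surely the only action process consistent with the roles. There are arbitrarily early runs of $K$ low-cost agents, and actions after such a run are determined recursively. The same argument gives a unique steady state for arbitrary strategies. With unbounded lags, our definition excludes adoptions that rest on an infinite regress of followers.} In an \emph{equilibrium}, each agent's strategy is optimal given the steady-state distributions in the two states.

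Let $F^x_\theta(A)\geq\alpha_\theta^{|A|}$ be the probability that all members of $A$ adopt, and define
\[
L^x(A):=\frac{\Fh^x(A)}{\Fl^x(A)},\qquad
\Lambda(x):=\inf\{L^x(N): N\text{ is a possible sample}\}.
\]
We refer to $\Lambda(x)$ as the informativeness of the least informative herd.

A network is \emph{homogeneous of size $m$} if all possible samples have $m$ members and, for each common $x$ and each $\theta$, they all have the same value of $F^x_\theta(N)$. All herds then have the same likelihood ratio $L(x):=\Lambda(x)$. Three examples follow.
\begin{enumerate}
\item \emph{Fixed lags.} $N_t=\{t-s:s\in S\}$ for an arbitrary set $S$ of $m$ positive integers. AP's network is $S=\{1,\ldots,m\}$, and they denote its likelihood ratio by $L^a_m(x)$.
\item \emph{Cohorts.} Agents are divided into consecutive blocks of $m$, and each observes the whole preceding block.
\item \emph{Uniform sampling.} $N_t$ consists of $m$ of the last $K$ agents, chosen uniformly. It is then immaterial for the informativeness of a herd whether the agent knows whom he sampled.
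\end{enumerate}
The first two are homogeneous by translation invariance. In the third, an agent's adoption probability depends only on the number of adoptions among the last $K$. AP (Appendix A) show that the steady-state probability of a sequence of $K$ consecutive actions then depends only on its number of ones, which gives homogeneity.

\section{Analysis}\label{sec:analysis}

For $\lambda>0$, let $W^x(A):=\Fh^x(A)-\lambda\Fl^x(A)$, which has the sign of $L^x(A)-\lambda$. When $\lambda=R_*$, it is proportional to the expected gain from adopting whenever all of $A$ did. Our analysis rests on the following lemma.

\begin{Lemma}\label{lem:key}
Fix any network, a number $\lambda>0$, and a profile $y$. Suppose that each sample $N$ imitated under $y$ satisfies $W^{x}(N)\geq0$ for some profile $x\leq y$, which may depend on $N$. Then for every finite set $A$,
\begin{enumerate}
\item $W^y(A\cup\{u\})\geq\al\,W^y(A)$ for every agent $u\notin A$;
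\item $W^y(A)\geq W^x(A)$ for every profile $x\leq y$.
\end{enumerate}
\end{Lemma}

Appendix \ref{app:key} contains the proof. By the first statement, a group of adoptions whose likelihood ratio is at least $\lambda$ keeps this property when one more adoption is revealed. By the second, it also keeps this property when imitation rises. Our main result follows from the second statement.

\begin{Theorem}\label{thm:main}
On every network, $\Lambda(y)\geq\Lambda(x)$ for all profiles $x\leq y$. Moreover:
\begin{enumerate}
\item If every possible sample has one member, then $\Lambda(x)=r$ for all $x$.
\item If every possible sample has between $2$ and $M$ members, then for common $x<y$,
\[
\Lambda(y)-\Lambda(x)\geq p\gamma\,\delta\,\ah^{\,2M-2}\,(y-x)>0 .
\]
\end{enumerate}
In particular, on every homogeneous network of size $m$, the likelihood ratio $L(x)$ of a herd is constant if $m=1$ and strictly increasing if $m\geq2$.
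\end{Theorem}

We prove the theorem in Appendix \ref{app:main}. To see the idea, take a herd that forms under $y$ but not under $x$, and examine the agents behind it from the latest to the earliest. We meet some originators and some followers, and at some point a follower who imitates only under $y$. Each originator multiplies the likelihood ratio by $r$, and followers leave it unchanged. What remains to be explained is the herd seen by the new follower, together with some other adoptions. By Lemma \ref{lem:key}, this event has likelihood ratio at least $\Lambda(x)$. So the added herds cannot dilute the least informative one. With two or more members in a sample, we may meet an originator before the new follower, and the improvement is strict. With one member, every herd rests on exactly one originator.

To turn the theorem into a statement about equilibria, we need agents to find other observations less persuasive than a herd.

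\begin{Lemma}\label{lem:best}
Fix a homogeneous network and a common $x$. Every vector of actions of a possible sample, other than a herd, has likelihood ratio strictly below $L(x)$.
\end{Lemma}

A symmetric strategy gives the probability $\sigma(n)$ that an uninformed high-cost agent adopts after seeing $n$ adoptions. It is a \emph{cutoff strategy} if $\sigma(n)>0$ implies $\sigma(n')=1$ for all $n'>n$.

\begin{Corollary}\label{cor:eq}
Consider a homogeneous network of size $m\geq2$ with bounded lags. In every symmetric cutoff equilibrium, $\sigma(n)=0$ for $n<m$. These equilibria are exactly:
\begin{enumerate}
\item $\sigma(m)=0$, when $R_*\geq L(0)=r^m$;
\item $\sigma(m)=1$, when $R_*\leq L(1)$;
\item $\sigma(m)=L^{-1}(R_*)$, when $L(0)<R_*<L(1)$.
\end{enumerate}
\end{Corollary}

Both results are proved in Appendix \ref{app:eq}. The lower end of the range of multiplicity is the same on all these networks. The upper end is lowest on AP's network, and this comparison does not require homogeneity.

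\begin{Proposition}\label{prop:window}
Suppose lags are bounded and every possible sample has at least $m$ members. Under full imitation, every herd has likelihood ratio at least $L^a_m(1)=1-p+p(1-\gamma)^{-m}$. Full imitation is therefore an equilibrium whenever $R_*\leq L^a_m(1)$.
\end{Proposition}

\begin{proof}
Let $x=1$. In the high state there are no abstainers and reached sets are almost surely finite, so everyone adopts. Hence any observation other than a herd reveals the low state. Let $f$ be the supremum of $\Fl^1(N)$ over possible samples, and examine the $m$ latest members of a sample in decreasing order. A herd requires either that all of them are originators, or that the first who is not is a follower who sees a herd. So
\[
f\leq\al^m+\sum_{j=0}^{m-1}\al^{\,j}\delta f=\al^m+(1-p)(1-\al^m)f ,
\]
which gives $1/f\geq1-p+p\,\al^{-m}$.
\end{proof}

\section{Agents Who Imitate at Different Rates}\label{sec:welfare}

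On a general network, some herds may be worth joining while others are not. Call a profile $x$ \emph{voluntary} if $L^x(N)\geq R_*$ for every sample $N$ imitated under $x$. The zero profile is voluntary, and so is every profile that is an equilibrium. AP's Proposition 1 says that on their network the equilibrium with the most imitation is best for everyone. The next result gives its counterpart for all networks.

\begin{Theorem}\label{thm:welfare}
On every network there is a largest voluntary profile $x^*$. It sets $x^*_t(N)=1$ if $L^{x^*}(N)\geq R_*$ and $x^*_t(N)=0$ otherwise. Every type of every agent weakly prefers $x^*$ to each profile $x\leq x^*$, and in particular to every voluntary profile.
\end{Theorem}

\begin{proof}
Let $\lambda=R_*$, and let $x^*$ be the pointwise supremum of the voluntary profiles. A sample imitated under $x^*$ is imitated under some voluntary $x\leq x^*$. So Lemma \ref{lem:key} applies with $y=x^*$ and gives $W^{x^*}\geq W^x$ for all $x\leq x^*$. Hence $x^*$ is voluntary.

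Next let $y_t(N)=1$ if $W^{x^*}(N)\geq0$ and $y_t(N)=0$ otherwise. Then $y\geq x^*$, and Lemma \ref{lem:key} gives $W^y\geq W^{x^*}$. So $y$ is voluntary, and therefore $y=x^*$.

An uninformed high-cost agent $t$ with sample $N$ earns $\pi_0(\overline\theta-c^*)\,x_t(N)W^x(N)$ under $x$. If $x\leq x^*$, then
\[
x_t(N)W^x(N)\leq x_t(N)W^{x^*}(N)\leq x^*_t(N)W^{x^*}(N).
\]
The payoffs of the other types do not depend on the profile.
\end{proof}

If agents see only whether their sample is a herd, then $x^*$ is itself an equilibrium. The reason is that $\Fh^{x^*}\geq\Fl^{x^*}$, so the absence of a herd has likelihood ratio at most $1<R_*$.

\section{Concluding Remarks}\label{sec:conclusion}

Imitation makes the least informative herd weakly more informative no matter who observes whom. We end by examining how far this statement can be pushed. Propositions \ref{prop:individual}--\ref{prop:unaware} are proved in Appendix \ref{app:limits}.

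\paragraph{Individual Herds:} Without homogeneity, the infimum in Theorem \ref{thm:main} cannot be dropped, even when all samples have the same size.

\begin{Proposition}\label{prop:individual}
There are parameters $(p,\gamma)$, a deterministic network with bounded lags and samples of size two, an agent $t$, and common $x<y$ such that $L^y(N_t)<L^x(N_t)$.
\end{Proposition}

\paragraph{Blackwell Informativeness:} One may also ask whether imitation improves the entire observation for every decision maker. The answer depends on the network.

\begin{Proposition}\label{prop:blackwell}
Let $x<y$ be common imitation probabilities.
\begin{enumerate}
\item On AP's network, the number of adoptions in a sample is at least as Blackwell informative under $y$ as under $x$.
\item On some cohort networks this fails for some $(p,\gamma,x,y)$.
\end{enumerate}
\end{Proposition}

\paragraph{Initial Unawareness:} Suppose an uninformed agent can adopt only if someone in his sample did. AP show that on their network, for $m\geq2$, imitation still raises the informativeness of herds whenever $\gamma\geq1/2$. No condition on $\gamma$ alone suffices for all homogeneous networks.

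\begin{Proposition}\label{prop:unaware}
Suppose agents are initially unaware. For every $\gamma\in(0,1)$ there are a cohort network and a $p\in(0,1)$ such that the likelihood ratio of a herd is strictly decreasing in the common $x$ near $x=0$.
\end{Proposition}

\paragraph{Other Types:} The proofs of Lemma \ref{lem:key} and Theorem \ref{thm:main} use only that $\delta>0$ and $0<\al<\ah\leq1-\delta$, with $\ah-\al$ in place of $p\gamma$. These results therefore also hold when some agents never adopt, or when informed agents receive noisy signals and follow them.

\paragraph{Open Questions:} AP prove that all steady-state equilibria on their network use cutoff strategies. We do not know whether this is true on every homogeneous network, so Corollary \ref{cor:eq} does not rule out equilibria of other forms. We also have not settled the case in which agents sample non-uniformly and do not know whom they sampled.

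\appendix

\section{Proof of Lemma \ref{lem:key}}\label{app:key}

We write $F_\theta$, $W$, and $b_t$ for $F^y_\theta$, $W^y$, and $b^y_t$, and $A\cup u$ for $A\cup\{u\}$. ``Imitated'' means imitated under $y$, and sums over $N$ run over samples with $b_t(N)>0$.

\paragraph{The trace.} The \emph{trace} from a finite set $A$ starts with the list $A$. At each step it removes the latest agent from the list and examines his role. If he is an originator, nothing is added. If he is a follower of $N$, the list is replaced by its union with $N$. If he is an abstainer, the trace fails. The trace \emph{succeeds} if the list becomes empty without a failure. This happens exactly when the set reached from $A$ is finite and has no abstainer, so its probability is $F_\theta(A)$.

Everyone on the list is earlier than everyone already examined. The continuation of a trace is therefore a fresh trace from the current list. In particular, if $t$ is later than all members of $A$,
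\begin{equation}\label{eq:rec}
F_\theta(A\cup t)=\alpha_\theta F_\theta(A)+\sum_N b_t(N)F_\theta(A\cup N).
\end{equation}
Turning an agent into an originator creates no abstainers and can only shrink reached sets, so it weakly raises every action. Hence, for every $A$ and $u\notin A$,
\begin{equation}\label{eq:mono}
F_\theta(A\cup u)\geq\alpha_\theta F_\theta(A).
\end{equation}

A \emph{record} is an initial segment of a trace that has positive probability and ends with the examination of a follower. For a record $i$, let $j_i$ be its number of originators and $B_i$ the list at its end. Then $B_i$ contains an imitated sample. The record has probability $c_i\alpha_\theta^{j_i}$, where $c_i>0$ is a product of follower probabilities and does not depend on $\theta$.

Given $x\leq y$, split the role ``follower of $N$'' into an \emph{old} role with probability $b^x_t(N)$ and a \emph{new} role with probability $b_t(N)-b^x_t(N)$. The trace from $A$ succeeds without meeting a new follower with probability $F^x_\theta(A)$. Let $I(A,x)$ be the countable set of records from $A$, with these split roles, that end at the first new follower. Then
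\begin{equation}\label{eq:dec}
F_\theta(A)=F^x_\theta(A)+\sum_{i\in I(A,x)}c_i\,\alpha_\theta^{j_i}F_\theta(B_i).
\end{equation}

\paragraph{Truncation.} There is no first agent, so we cannot use induction on time. We instead truncate the low-state probabilities. Let $G_k(A)$ be the low-state probability that the trace from $A$ succeeds and meets fewer than $k$ followers, and let
\[
Z_k(A):=\Fh(A)-\lambda G_k(A).
\]
Then $Z_0=\Fh$, and $Z_k(A)\to W(A)$ as $k\to\infty$. If $t$ is later than all members of $A$, then $G_{k+1}(A\cup t)=\al\,G_{k+1}(A)+\sum_Nb_t(N)G_k(A\cup N)$. Together with \eqref{eq:rec}, this gives
\begin{equation}\label{eq:Zrec}
Z_{k+1}(A\cup t)=(\ah-\al)\Fh(A)+\al\,Z_{k+1}(A)+\sum_Nb_t(N)Z_k(A\cup N).
\end{equation}
Every record contains a follower, so $G_{k+1}(A)\leq\Fl^x(A)+\sum_{i\in I(A,x)}c_i\al^{\,j_i}G_k(B_i)$. Combining this with \eqref{eq:dec} and $\ah>\al$ gives, for all $A$ and $x\leq y$,
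\begin{equation}\label{eq:Zdec}
Z_{k+1}(A)\geq W^x(A)+\sum_{i\in I(A,x)}c_i\,\al^{\,j_i}Z_k(B_i).
\end{equation}

\paragraph{Induction.} We prove the following two claims for every $k\geq0$:
\begin{itemize}
\item[$(\mathrm a_k)$] $Z_k(A\cup u)\geq\al\,Z_k(A)$ for every finite $A$ and every $u\notin A$;
\item[$(\mathrm b_k)$] $Z_k(B)\geq0$ for every finite $B$ that contains an imitated sample.
\end{itemize}
Claim $(\mathrm a_0)$ follows from \eqref{eq:mono}, and $(\mathrm b_0)$ is immediate. Assume $(\mathrm a_k)$ and $(\mathrm b_k)$.

We prove $(\mathrm a_{k+1})$ by a second induction, on the number of members of $A$ who are later than $u$. If there are none, apply \eqref{eq:Zrec} with $t=u$. Its first term is nonnegative, and so is its sum, by $(\mathrm b_k)$. Otherwise let $t=\max A>u$ and $A'=A\setminus\{t\}$. Applying \eqref{eq:Zrec} to both $A\cup u$ and $A$ gives
\begin{align*}
Z_{k+1}(A\cup u)-\al Z_{k+1}(A)
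={}&(\ah-\al)\big[\Fh(A'\cup u)-\al\Fh(A')\big]\\
&+\al\big[Z_{k+1}(A'\cup u)-\al Z_{k+1}(A')\big]\\
&+\sum_Nb_t(N)\big[Z_k(A'\cup N\cup u)-\al Z_k(A'\cup N)\big].
\end{align*}
The first bracket is nonnegative by \eqref{eq:mono}, and the second by the hypothesis of the second induction. If $u\notin N$, the third is nonnegative by $(\mathrm a_k)$. If $u\in N$, it equals $(1-\al)Z_k(A'\cup N)$, which is nonnegative by $(\mathrm b_k)$. This proves $(\mathrm a_{k+1})$.

Now let $N$ be imitated, and choose $x\leq y$ with $W^x(N)\geq0$. By \eqref{eq:Zdec} and $(\mathrm b_k)$, we have $Z_{k+1}(N)\geq0$. If $B\supseteq N$, adding the members of $B\setminus N$ one at a time and using $(\mathrm a_{k+1})$ gives $Z_{k+1}(B)\geq0$. This proves $(\mathrm b_{k+1})$.

Letting $k\to\infty$ in $(\mathrm a_k)$ proves the first statement of the lemma. The limit of $(\mathrm b_k)$ is
\begin{equation}\label{eq:super}
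W(B)\geq0\quad\text{whenever $B$ contains an imitated sample.}
\end{equation}
By \eqref{eq:dec} and \eqref{eq:super}, for every $x\leq y$,
\begin{align}
W(A)-W^x(A)&=\sum_{i\in I(A,x)}c_i\Big[\big(\ah^{\,j_i}-\al^{\,j_i}\big)\Fh(B_i)+\al^{\,j_i}W(B_i)\Big]\notag\\
&\geq\sum_{i\in I(A,x)}c_i\big(\ah^{\,j_i}-\al^{\,j_i}\big)\Fh(B_i)\geq0.\label{eq:gain}
\end{align}
This proves the second statement. \qed

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

Each successful trace from a nonempty set has probability $c\,\alpha_\theta^{j}$, where $c$ does not depend on $\theta$ and $j\geq1$ is the number of originators. Hence $r\leq\Lambda(x)<\infty$. If all possible samples are singletons, every successful trace from a sample has $j=1$. This proves statement 1.

Let $x\leq y$ and $\lambda=\Lambda(x)$. Every possible sample $N$ has $W^x(N)\geq0$, so Lemma \ref{lem:key} applies and gives $W^y(N)\geq0$. Thus $\Lambda(y)\geq\Lambda(x)$.

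For statement 2, let $x<y$ be common and let $N$ be a possible sample. Consider the records in $I(N,x)$ in which the latest member of $N$ is an originator and the second latest is a new follower. They have $j_i=1$, and their weights $c_i$ sum to $\delta(y-x)$. They also have $|B_i|\leq2M-2$, so that $\Fh^y(B_i)\geq\ah^{\,2M-2}$. By \eqref{eq:gain},
\[
W^y(N)\geq(\ah-\al)\,\delta\,(y-x)\,\ah^{\,2M-2}.
\]
Since $L^y(N)-\Lambda(x)=W^y(N)/\Fl^y(N)\geq W^y(N)$ and $\ah-\al=p\gamma$, taking the infimum over $N$ completes the proof. \qed

\section{Proofs of Lemma \ref{lem:best} and Corollary \ref{cor:eq}}\label{app:eq}

\paragraph{Proof of Lemma \ref{lem:best}.} We use Appendix \ref{app:key} with $y=x$ and $\lambda=L(x)$. Let $N$ be a possible sample, let $A\subsetneq N$, and let $U=N\setminus A$. Lemma \ref{lem:key} gives $0=W(N)\geq\al^{|U|}W(A)$, so $W(A)\leq0$. Let $Q_\theta$ be the probability that all of $A$ and at least one member of $U$ adopt. The adopters in $N$ are exactly $A$ with probability $F_\theta(A)-Q_\theta$. It therefore suffices to show that $\overline Q-\lambda\underline Q>W(A)$.

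For a finite set $T$, let $\phi_\theta(T)$ be the probability that someone in $U$ adopts when all members of $T$ are turned into originators. This is weakly increasing in $T$. Couple the two states so that they have the same followers, and differ only in that each agent, with probability $\ah-\al$, is an originator in the high state and an abstainer in the low state. This shows that $\overline\phi(T)\geq\underline\phi(T)$. The inequality is strict for $T=A$, because with positive probability all members of $U$ have different roles in the two states.

Suppose the trace from $A$ succeeds, and let $T$ be the set it examines. Turning the members of $T$ into originators changes no action, and the trace reveals nothing about roles outside $T$. Hence $Q_\theta=\mathbb E_\theta[\phi_\theta(T);\text{success}]$. Since the trace succeeds with $T=A$ with positive probability,
\[
\overline Q>\mathbb E_{\overline\theta}\big[\underline\phi(T);\text{success}\big],
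\qquad
\underline Q=\mathbb E_{\underline\theta}\big[\underline\phi(T);\text{success}\big].
\]
During the trace, the set of agents who have ever been listed grows from $A$ to $T$, and it changes only when a follower is examined. For each record $i$ from $A$, let $e_i\geq0$ be the increase in the value of $\underline\phi$ on this set at the record's last step. Adding up these increases gives
\[
\mathbb E_\theta\big[\underline\phi(T);\text{success}\big]
=\underline\phi(A)F_\theta(A)+\sum_ie_i\,c_i\,\alpha_\theta^{j_i}F_\theta(B_i).
\]
By \eqref{eq:super}, each term of the sum is at least $\lambda$ times as large in the high state as in the low state. So $\overline Q-\lambda\underline Q>\underline\phi(A)W(A)\geq W(A)$, where the last step uses $W(A)\leq0$. \qed

\paragraph{Proof of Corollary \ref{cor:eq}.} Suppose $\sigma(m)=1$. In the high state, everyone adopts after a run of $K$ low-cost agents, so everyone adopts almost surely. Each $n<m$ has positive probability in the low state and therefore reveals it, which makes adoption strictly suboptimal there. A cutoff strategy with $\sigma(n)>0$ for some $n<m$ has $\sigma(m)=1$, so it is not an equilibrium.

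The remaining cutoff strategies are the common profiles $x=\sigma(m)$. Optimality at a herd means that $L(x)\geq R_*$ if $x>0$ and $L(x)\leq R_*$ if $x<1$. Under these conditions it is optimal not to adopt at any $n<m$. This follows from Lemma \ref{lem:best} if $x<1$ and from the preceding paragraph if $x=1$.

Finally, $F^x_\theta(N)$ is a power series in $x$ with nonnegative coefficients that sum to at most one, and its constant term is $\alpha_\theta^m$. So $L$ is continuous on $[0,1]$ and $L(0)=r^m$. By Theorem \ref{thm:main} it is strictly increasing, and the list follows. \qed

\section{Proofs of Propositions \ref{prop:individual}--\ref{prop:unaware}}\label{app:limits}

Throughout, imitation is common and $\beta=\delta x$. We omit the subscript $\theta$ in formulas that hold in both states.

\paragraph{Proof of Proposition \ref{prop:individual}.} Fix $n\geq3$. Let $N_t=\{t-1,t-2\}$ for $t\leq0$ and $N_t=\{t-1,t-n\}$ for $t\geq1$. Let $f_j$ be the probability that $j$ consecutive agents with nonpositive dates all adopt. By \eqref{eq:rec}, $f_1=\alpha+\beta f_2$, $f_2=\alpha f_1+\beta f_2$, and $f_j=(\alpha+\beta)f_{j-1}$ for $j\geq3$. The trace from $N_n=\{n-1,0\}$ moves down the agents $n-1,n-2,\ldots,1$ as long as they are followers, adding $-1,-2,\ldots,1-n$ to the list. With $\rho=\beta(\alpha+\beta)$, this gives
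\[
F(N_n)=\sum_{j=1}^{n-1}\alpha\beta^{j-1}f_j+\beta^{n-1}f_n
=\frac{\alpha^2}{1-\beta-\alpha\beta}
\left[1-\beta+\alpha\beta\,\frac{1-\rho^{n-2}}{1-\rho}+\beta\rho^{n-2}\right].
\]
Let $\tau=n^{-1/5}$, choose $(p,\gamma)$ so that $\al=\tau^7$ and $\ah=2\tau^7$, and let $n\to\infty$. We compare $\beta=1-\tau^4$ with the larger value $\beta=1-\tau^6$. Both are eventually below $\delta=1-2\tau^7$. In both cases the factor in front of the bracket is asymptotic to $\alpha^2/(1-\beta)$.

If $\beta=1-\tau^4$, then $1-\rho\sim2\tau^4$ and eventually $\rho^{n-2}\leq e^{-1/\tau}$. The bracket is asymptotic to $\alpha/(2\tau^4)$, so the likelihood ratio tends to $8$. If $\beta=1-\tau^6$, then $\rho^{n-2}\to1$ and the term containing the fraction is at most $\alpha n\to0$. The bracket tends to $1$, so the likelihood ratio tends to $4$. \qed

\paragraph{Proof of Proposition \ref{prop:blackwell}.} Let $\mu^x_\theta$ be the distribution of the number $n$ of adoptions in a sample, let $l^x(n)$ be its likelihood ratio, and let $s=(1-\ah)/(1-\al)<1$. Define
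\[
V(x,R):=\max_{E\subseteq\{0,\ldots,m\}}\big[\overline\mu^x(E)-R\,\underline\mu^x(E)\big].
\]
With two states, the observation is at least as informative under $y$ as under $x$ if and only if $V(y,R)\geq V(x,R)$ for all $R>0$ (Blackwell, 1953).

\emph{Part 1.} On AP's network, the list after the first follower in the trace from a sample is exactly that follower's sample. The herd probability therefore satisfies
\begin{equation}\label{eq:window}
F^x=\alpha^m+\delta x\,\frac{1-\alpha^m}{1-\alpha}\,F^x .
\end{equation}
AP's steady-state formula (their Appendix A) shows that on $\{0,\ldots,m-1\}$, the distribution $\mu^x$ is proportional to the binomial distribution with parameters $(m,\alpha)$. By \eqref{eq:window}, the factor of proportionality is
\[
\frac{1-F^x}{1-\alpha^m}=1-\frac{\delta xF^x}{1-\alpha},
\]
which is weakly smaller in the high state. So $l^x(n)\leq r^ns^{m-n}$ for $n<m$. Since $L(x)\geq r^m$, it follows that $l^x$ is weakly increasing and that $l^x(n)\leq L(x)s^{m-n}$ for all $n\leq m$.

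If the empty set or the full set attains $V(x,R)$, then $V(y,R)\geq V(x,R)$ is immediate. Otherwise $V(x,R)$ is attained by $E=\{n\geq k\}$ for some $1\leq k\leq m$ with $l^x(k)\geq R$. The binomial probability of $n<k$ equals $(1-\alpha)^{m-k+1}\sum_{j<k}\binom{m-k+j}{j}\alpha^j$, as one sees by counting the successes before the $(m-k+1)$th failure. Using \eqref{eq:window} to compute $F^y-F^x$, we obtain
\[
\mu^y(E)-\mu^x(E)=\delta(y-x)\,\frac{F^xF^y}{\alpha^m}\,(1-\alpha)^{m-k}\sum_{j<k}\binom{m-k+j}{j}\alpha^j .
\]
The ratio of this quantity across the two states is at least
\[
L(x)L(y)\,r^{-m}s^{m-k}\geq L(x)s^{m-k}\geq l^x(k)\geq R.
\]
Hence $V(y,R)\geq V(x,R)$.

\emph{Part 2.} On the cohort network, $\mu^x$ is a mixture of two binomial distributions. The one with parameters $(m,\alpha+\beta)$ has weight $F$, and the one with parameters $(m,\alpha)$ has weight $1-F$, where $F$ is the herd probability. Hence
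\[
F=\frac{\alpha^m}{1-(\alpha+\beta)^m+\alpha^m}.
\]
Take $\gamma=1/2$ and $p=1/50$, so that $\al=0.5$, $\ah=0.51$, $\delta=0.49$, $r=1.02$, and $s=0.98$. Let $m$ be a large multiple of $50$, and put $k=0.98m$ and $R=r^{k-1/2}s^{m-k+1/2}$.

Suppose $\beta\leq0.485$. At every $n$, the first component of the mixture is at most $(\alpha+\beta)^m/[1-(\alpha+\beta)^m]=o(1)$ times the second. So $l^x(n)=(1+o(1))r^ns^{m-n}$ uniformly in $n$ and $\beta$. For large $m$, the set $E=\{n\geq k\}$ therefore attains $V(x,R)$ throughout this range.

Let $P(q)$ be the probability of $E$ under the binomial distribution with parameters $(m,q)$. Then
\[
\frac{\partial\mu^x(E)}{\partial\beta}
=F\,P'(\alpha+\beta)+\frac{\partial F}{\partial\beta}\big[P(\alpha+\beta)-P(\alpha)\big],
\]
where $F\sim\alpha^m$, $\partial F/\partial\beta\sim m\alpha^m(\alpha+\beta)^{m-1}$, and the bracket lies in $[0,1]$. By Stirling's formula,
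\[
P'(q)=\frac kq\binom mkq^k(1-q)^{m-k}=e^{-mD(q)+o(m)},\qquad
D(q)=0.98\ln\frac{0.98}{q}+0.02\ln\frac{0.02}{1-q}.
\]
Set $\beta=0.48$. Since $D(0.99)>0.0039$ and $-\ln0.99>0.01$, the high-state derivative is at most $\ah^{\,m}e^{-0.003m}$ for large $m$. Since $D(0.98)=0$ and $0.02\ln(r/s)<0.0009$, the low-state derivative multiplied by $R$ is at least $\ah^{\,m}e^{-0.001m}$ for large $m$. So $V(x,R)$ has a strictly negative derivative at $x=48/49$. \qed

\paragraph{Proof of Proposition \ref{prop:unaware}.} Consider cohorts of size $m\geq2$, and let $q=\alpha-(1-p)(1-\gamma)$. Members of a cohort adopt independently. Their adoption probability is $q$ if nobody in the preceding cohort adopted, $\alpha+\beta$ if everybody did, and $\alpha$ otherwise. The steady-state probabilities $F$ that all adopt and $H$ that none adopts satisfy
\begin{align*}
F&=Hq^m+(1-H-F)\alpha^m+F(\alpha+\beta)^m,\\
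H&=H(1-q)^m+(1-H-F)(1-\alpha)^m+F(1-\alpha-\beta)^m .
\end{align*}
Differentiating both equations at $\beta=0$ and eliminating $\partial H/\partial\beta$ gives
\[
\frac{\partial\ln F}{\partial\beta}\Big|_{\beta=0}
=\Psi(\alpha,q):=m\alpha^{m-1}+\frac{m(1-\alpha)^{m-1}(\alpha^m-q^m)}{1-(1-q)^m+(1-\alpha)^m}.
\]
Both $\alpha$ and $q$ are larger by $p\gamma$ in the high state. As $p\to0$, the pair $(\alpha,q)$ tends to $(1-\gamma,0)$ in both states. The function $\Psi$ is smooth near this point, and there
\[
\frac{\partial\Psi}{\partial\alpha}+\frac{\partial\Psi}{\partial q}
=\frac{m(1-\gamma)^{m-2}}{\gamma^{m+1}}\Big[\gamma^{m-1}\big(1+(m-2)\gamma\big)-m(1-\gamma)^2\Big].
\]
This is negative for large $m$. For such an $m$ and all small $p$, the value of $\Psi$ is strictly smaller in the high state. The log likelihood ratio of a herd then has a strictly negative derivative at $x=0$, and by continuity near $x=0$. \qed

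\end{document}
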